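\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,latexsym,framed}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\df}{\mathit{def}}

\begin{document}

\title{General Factors in Time $nm^{1+o(1)}$ and in RNC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the general factor problem each vertex $v$ of a graph has a list $B(v)$ of
permitted degrees, and we seek a subgraph that obeys every list. We treat the
tractable case of Lov\'asz and Cornu\'ejols, where no list skips two
consecutive values. We find such a subgraph, or one that comes as close as
possible, using $O(n)$ maximum matchings on graphs of size $O(m)$. The
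matchings fall into $O(\log n)$ batches of independent computations. So the
problem is in RNC, and it can be solved in expected time $nm^{1+o(1)}$ and in
deterministic time $O(m^2)$. The analysis rests on an exchange property for the
violations committed by optimum subgraphs.

An algorithm with time $O(n^{3-\epsilon})$ on simple graphs would detect
triangles in the same time.
\end{abstract}

\section{Introduction}

Most degree-constrained subgraph problems are solved by turning them into
matching. Tutte \cite{Tu} did this for prescribed degrees. His method extends
to a list of permitted degrees that is an \emph{interval} $\{g,g+1,\ldots,f\}$
or a \emph{progression} $\{g,g+2,\ldots,f\}$. These problems therefore inherit
the algorithms for maximum matching, which can be solved in
\[
\begin{cases}
\text{deterministic time } O(\sqrt n\,m)&\text{\cite{MV}}\\
\text{randomized time } m^{1+o(1)}&\text{\cite{OAI}}\\
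\text{RNC}^2&\text{\cite{MVV}.}
\end{cases}
\]

Lov\'asz \cite{L72} introduced the \emph{general factor problem}, where the
lists are arbitrary. It is NP-complete, but he gave a structure theory for
lists that never skip two consecutive values. We assume this condition
throughout. Cornu\'ejols \cite{C} gave the first polynomial algorithm; the time
bound commonly quoted for it is $O(n^4)$. Seb\H{o} \cite{Se} solved the problem
by repeatedly solving instances whose lists are progressions. Dudycz and Paluch
\cite{DP} and Kobayashi \cite{K} use local search of this kind for the versions
that also optimize the size or weight of the subgraph.

Call a vertex \emph{mixed} if its list is neither an interval nor a
progression, e.g., $\{0,2,3\}$. No matching gadget represents such a list (see
Shao and \v{Z}ivn\'y \cite{SZ}). So progress on matching does not transfer
automatically. A direct implementation of local search makes up to $\Theta(n)$
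improvements, one after another, and tries $\Theta(n)$ matchings to find each
one. This leaves two questions. How many matchings does a general factor
require? Can it be found in parallel, as a matching can? We know of no previous
RNC algorithm for the problem.

Our main result is that an instance with $t$ mixed vertices requires only
$2t+O(\log(t+2))$ matchings, and that these form $O(\log(t+2))$ batches. There
are three obstacles.

\bigskip

$\bullet$ An improvement at one vertex can enable improvements elsewhere, so a
failed attempt may have to be repeated.

$\bullet$ Making many improvements at once can leave a vertex at a forbidden
degree, which creates a new violation.

$\bullet$ The Gallai--Edmonds structure of the current matching problem reveals
only some of the possible improvements.

\bigskip

\noindent
We show that the improvements revealed by the structure can be made in bulk, and
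that their number at least halves each time. Once they are exhausted, each
remaining improvement needs to be tried only once.

That last step generalizes the algorithm of Cornu\'ejols, Hartvigsen and
Pulleyblank \cite{CHP} for packing edges and factor-critical subgraphs, which
tests each Gallai--Edmonds component once. Our exchange arguments are in the
style of Lov\'asz's treatment of jump systems \cite{L97}.

We also show that the factor $t$ in our time bound is hard to avoid. Reducing
it polynomially on dense graphs would detect triangles in subcubic time. This
is evidence only against algorithms that avoid fast matrix multiplication, and
it does not match our bound on sparse graphs. We do not treat edge weights.

\paragraph{Content and structure of the paper}
Section \ref{BackSec} reviews degree vectors, states the algorithm at a high
level, and gives two small examples. Section \ref{BoundSec} bounds the number
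of rounds and proves that the output is optimum. Section \ref{AlgSec}
implements each step by matching. Appendix \ref{TriSec} gives the reduction
from triangle detection.

\paragraph*{Terminology and conventions}
The given graph $G=(V,E)$ has $n$ vertices and $m$ edges. It may have parallel
edges, but it has no loops or isolated vertices. Vertex $v$ has degree $d(v)$
and a nonempty list $B(v)\subseteq\{0,\ldots,d(v)\}$. Consecutive elements of
$B(v)$ differ by 1 or 2. The number of mixed vertices is $t$.

The \emph{degree vector} of $F\subseteq E$ gives the degree in $F$ of each
vertex, and $J$ is the set of all degree vectors. For any assignment $L$ of
nonempty lists to the vertices, an integer vector $x$ has \emph{deficiency}
\[
\df_L(x)=\sum_{v\in V}\dist(x_v,L(v)),\qquad
\text{where }\dist(a,S)=\min_{b\in S}|a-b|.
\]
Let $\delta(L)=\min_{x\in J}\df_L(x)$. A degree vector that achieves this
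minimum is \emph{$L$-optimum}, and so is a corresponding subgraph. Our problem
is to find a $B$-optimum subgraph. It is a \emph{$B$-factor} when
$\delta(B)=0$.

For a multiset $Z$ we write $Z(\alpha)$ for the multiplicity of $\alpha$ and
$|Z|$ for the sum of all multiplicities. The operations $\cup,\cap,+,-$ take the
maximum, minimum, sum and difference of multiplicities, and $\subseteq$ compares
multiplicities. A vertex missed by a matching is \emph{free}.

\section{Background}
\label{BackSec}

\subsection{Degree Vectors}
A \emph{step} changes one coordinate of an integer vector by 1. It is a step
\emph{toward} $y$ if it decreases the $\ell_1$-distance to $y$. The following
standard fact \cite{BC} is the only property of graphs used in Section
\ref{BoundSec}.

\begin{lemma}
\label{StepLemma}
Let $x,y\in J$. Any step from $x$ toward $y$ can be followed by a second step
toward $y$ so that the resulting vector is in $J$.
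\end{lemma}

\begin{proof}
Let $F,F'$ have degree vectors $x,y$. At each vertex $v$ pair as many edges of
$F-F'$ with edges of $F'-F$ as possible. This leaves $|y_v-x_v|$ edges unpaired
at $v$. They are all in $F'-F$ if $y_v>x_v$ and all in $F-F'$ otherwise.

Start with an unpaired edge at the vertex of the given step, and follow the
pairs until reaching another unpaired end. Let $P$ be the trail traversed.
Replacing $F$ by $F\oplus P$ makes one step toward $y$ for each end of $P$, and
changes no other degree.
\end{proof}

\subsection{Slots and Exits}
\label{SlotSec}
A \emph{system} $Q$ assigns each vertex $v$ a progression
$Q(v)=\{g,g+2,\ldots,f\}\subseteq\{0,\ldots,d(v)\}$, possibly with $g=f$. We use
$g$ and $f$ in this sense whenever $Q$ and $v$ are clear. A $Q$-optimum subgraph
can be found by one matching (Section \ref{AlgSec}).

We need to record where a vector violates $Q$, and not just by how much. A
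\emph{slot} of $Q$ at $v$ is a pair $(v,a)$ with $\dist(a,Q(v))=1$. The
\emph{top} slot is $(v,f+1)$, the \emph{bottom} slot is $(v,g-1)$, and the
others are \emph{inner}. For an integer vector $x$, the multiset $D_Q(x)$
contains, for each vertex $v$,
\[
\begin{cases}
\text{nothing}& x_v\in Q(v)\\
\text{one copy of the inner slot }(v,x_v)& g<x_v<f,\ x_v\notin Q(v)\\
x_v-f\text{ copies of the top slot}& x_v>f\\
g-x_v\text{ copies of the bottom slot}& x_v<g.
\end{cases}
\]
So $|D_Q(x)|=\df_Q(x)$. Two more properties are immediate.

\bigskip

(P1) $D_Q(x)$ never contains two different slots at the same vertex.

(P2) A step either adds one element to $D_Q(x)$ or deletes one.

\bigskip

A multiset of slots is \emph{independent} if it is contained in $D_Q(x)$ for
some $Q$-optimum $x$. A slot $\alpha$ is \emph{live} if $\{\alpha\}$ is
independent, and \emph{dead} otherwise. A live slot is \emph{lone} if every
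other slot at its vertex is dead. A \emph{basis} of a multiset $Y$ is a maximal
independent multiset contained in $Y$.

Now consider the given lists. Sort $B(v)$ and cut it between every two elements
that differ by 1. The pieces are progressions, called the \emph{runs} of
$B(v)$. For example $\{0,2,3,4,6\}$ has runs $\{0,2\},\{3\},\{4,6\}$. A run
\emph{spans} the integers from its minimum to its maximum. Each integer from
$\min B(v)$ to $\max B(v)$ is spanned by exactly one run.

Suppose every $Q(v)$ is a run of $B(v)$. A slot $(v,a)$ is an \emph{exit} if
$a\in B(v)$. So the top slot is an exit unless $Q(v)$ is the last run, the
bottom slot is an exit unless $Q(v)$ is the first run, and no inner slot is an
exit. This gives a third property.

\bigskip

(P3) If $D_Q(x)$ contains a slot at $v$ that is not an exit, then
$\dist(x_v,B(v))=\dist(x_v,Q(v))$.

\bigskip

\noindent
The \emph{room} of a top exit is $\max B(v)-f$, and the room of a bottom exit is
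$g-\min B(v)$. Every room is between 1 and $d(v)$.

\begin{figure}[t]
\begin{framed}
\begin{tabbing}
\qquad\=\qquad\=\kill
{\sf for} (every vertex $v$) $Q(v)\gets$ the first run of $B(v)$\\[6pt]
{\sf while} (some exit is lone)\\
\> $Y\gets$ the lone exits, each with multiplicity equal to its room\\
\> $Z\gets$ a basis of $Y$\\
\> {\sf for} (every distinct slot $\alpha\in Z$, say at vertex $v$)\\
\>\> $a_v\gets f+Z(\alpha)$ if $\alpha$ is a top slot, $g-Z(\alpha)$ if it is a
bottom slot\\
\>\> $Q(v)\gets$ the run of $B(v)$ that spans $a_v$\\[6pt]
$Y\gets$ one live exit from each vertex that has a live exit\\
$Z\gets$ a basis of $Y$\\
$Q^*\gets Q$\\
{\sf for} (every $(v,a)\in Z$) $Q^*(v)\gets\{a\}$\\
{\sf return} a $Q^*$-optimum subgraph
\end{tabbing}
\end{framed}
\caption{Algorithm to find a $B$-optimum subgraph.}
\label{AlgFig}
\end{figure}

Fig.~\ref{AlgFig} gives the algorithm. An iteration of the {\sf while} loop is a
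\emph{round}, and the code after the loop is the \emph{last stage}. A round
\emph{moves} each vertex that has a slot in $Z$. It \emph{strands} a moved
vertex $v$ if $a_v\notin B(v)$.

\paragraph{The number of rounds, high level}
Section \ref{BoundSec} proves the following.

\bigskip

\noindent$(*)$\hskip20pt
If a round strands $j$ vertices, the basis of the next round has size at most
$j$.

\bigskip

A stranded vertex has an exit and a missing value in its list. So it is mixed,
and $j\le t$. Its slot also has multiplicity at least 2 in $Z$, since
multiplicity 1 gives $a_v\in B(v)$. So $j\le|Z|/2$. By $(*)$ the second basis
has size at most $t$, and each later one is at most half the size of its
predecessor. The basis of a round is nonempty, because a lone slot is live.
Hence there are at most $2+\log_2(t+1)$ rounds.

\subsection{Two Examples}
The first example shows why one round does not suffice. Take a star with center
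$v$ and leaves $a,b,w$. Let $B(v)=\{0,1,3\}$, $B(a)=B(b)=\{1\}$ and
$B(w)=\{0,1\}$. Initially $Q(v)=Q(w)=\{0\}$ and $\delta(Q)=2$. The exit $(v,1)$
is lone and the exit $(w,1)$ is dead. The basis consists of two copies of
$(v,1)$, so $v$ is stranded at $a_v=2$ and gets the run $\{1,3\}$. Now the whole
star is optimum, and $(w,1)$ has become a lone exit.

The second example shows why lone exits are special. Take a triangle $v,b,c$
and a pendant edge $va$. Let $B(v)=\{0,2,3\}$, $Q(v)=\{0,2\}$ and $B(a)=\{1\}$.
If $B(b)=B(c)=\{1\}$ then the slots $(v,1)$ and $(v,3)$ are both live. If
$B(b)=B(c)=\{0\}$ then $(v,1)$ is live and the exit $(v,3)$ is dead. In both
cases shifting $Q(v)$ by 1, in either direction, reduces $\delta(Q)$ from 1 to
0. The effect of such shifts is all that we will read from the Gallai--Edmonds
structure. It identifies the lone exits, but any other exit may need a test of
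its own.

\section{The Bound on Rounds}
\label{BoundSec}

\paragraph*{Motivation}
Consider the violations that survive a round. It is natural to argue that they
remain stuck, so that only the $j$ new violations at stranded vertices can reach
a lone exit in the next round. But a survivor may occupy an exit that was not
lone, and the round may make that exit lone. We show that this can happen only
when the deficiency drops by a corresponding amount. The tool is the following
exchange property.

\begin{lemma}
\label{ExchangeLemma}
Let $Q$ be a system, $Z$ an independent multiset, and $y\in J$. Some $Q$-optimum
$x$ satisfies
\[
Z\subseteq D_Q(x)\subseteq Z\cup D_Q(y).
\]
\end{lemma}

\begin{proof}
Among the $Q$-optimum vectors with $Z\subseteq D_Q(x)$ choose $x$ closest to
$y$. Suppose some slot $\alpha$, at vertex $v$, has greater multiplicity in
$D_Q(x)$ than in both $Z$ and $D_Q(y)$.

Then $x_v\ne y_v$. We claim the step at $v$ toward $y$ deletes a copy of
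$\alpha$. If $\alpha$ is inner, either step at $v$ deletes it. If $\alpha$ is
the top slot then $x_v-f>\max\{0,y_v-f\}$, so the step goes down and deletes a
copy. The bottom slot is symmetric.

After this step the multiset still contains $Z$, and it has size $\delta(Q)-1$.
Lemma \ref{StepLemma} gives a second step toward $y$ that ends at a vector
$\tilde x\in J$. Since $|D_Q(\tilde x)|\ge\delta(Q)$, (P2) shows that the second
step adds an element. So $\tilde x$ is $Q$-optimum, $Z\subseteq D_Q(\tilde x)$,
and $\tilde x$ is closer to $y$ than $x$ is. This is a contradiction.
\end{proof}

\begin{corollary}
\label{SwapCor}
Let $Q$ be a system.

(a) For every $y\in J$, the live slots have total multiplicity at least
$\delta(Q)$ in $D_Q(y)$.

(b) Let $y$ be $Q$-optimum and $\alpha\in D_Q(y)$. Let $\hat\alpha\ne\alpha$ be
a live slot at the same vertex. Then $\alpha$ occurs exactly once in $D_Q(y)$,
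and some $Q$-optimum $x$ has $D_Q(x)=D_Q(y)-\alpha+\hat\alpha$.
\end{corollary}

\begin{proof}
(a) Apply the lemma with $Z=\emptyset$.

(b) Apply the lemma with $Z=\{\hat\alpha\}$. By (P1), $D_Q(x)$ contains no copy
of $\alpha$. So it is contained in the multiset obtained from $D_Q(y)$ by
deleting all copies of $\alpha$ and adding $\hat\alpha$. Both claims now follow
from $|D_Q(x)|=|D_Q(y)|$.
\end{proof}

We call the operation of part (b) a \emph{swap}.

\paragraph*{Analysis}
We first prove $(*)$.

\begin{lemma}
\label{HalfLemma}
Suppose a round strands $j$ vertices and the next round chooses the basis $Z'$.
Then $|Z'|\le j$.
\end{lemma}

\begin{proof}
Let the first of the two rounds start with the system $Q$, use the multisets $Y$
and $Z$, and end with the system $Q'$. Write $D,\delta$ for $D_Q,\delta(Q)$ and
$D',\delta'$ for $D_{Q'},\delta(Q')$.

Call a vector $y$ \emph{good} if it is $Q$-optimum and $Z\subseteq D(y)$. For a
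good $y$ let $R(y)=D(y)-Z$, so $|R(y)|=\delta-|Z|$. If $\alpha\in R(y)$ then
$Z+\alpha$ is independent. Since $Z$ is a basis of $Y$,
\begin{equation}
\label{FullEqn}
Z(\alpha)=Y(\alpha)\qquad\text{for every }\alpha\in R(y).
\end{equation}

We start by computing $D'(y)$ for a good $y$. At an unmoved vertex the multisets
$D'(y)$, $D(y)$ and $R(y)$ agree. Let $v$ be a moved vertex, with slot
$\alpha\in Z$. By symmetry assume $\alpha$ is a top slot. By (P1) the elements
of $R(y)$ at $v$ are $k\ge0$ copies of $\alpha$, and $y_v=a_v+k$.

\medskip

\noindent{\bf Case} $k=0$: If $v$ is stranded then $D'(y)$ has one inner slot at
$v$. Otherwise it has nothing at $v$.

\medskip

\noindent{\bf Case} $k>0$: By \eqref{FullEqn}, $Z(\alpha)$ is the room of
$\alpha$. So $a_v=\max B(v)$ and $v$ is not stranded. $D'(y)$ has $k$ copies of
the top slot of $Q'(v)$. This slot is not an exit of $Q'$. From now on we
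identify the copies of $\alpha$ in $R(y)$ with these $k$ copies.

\medskip

\noindent
With this identification, $D'(y)$ consists of $R(y)$ and one slot for each
stranded vertex. Thus
\begin{equation}
\label{CostEqn}
|D'(y)|=\delta-|Z|+j\qquad\text{for every good }y.
\end{equation}

Next choose a $Q'$-optimum $x'$ with $Z'\subseteq D'(x')$. Apply Lemma
\ref{ExchangeLemma} to $Q$, $Z$ and $x'$. It gives a good $y$ with
$D(y)\subseteq Z\cup D(x')$. We claim
\[
R(y)\subseteq D'(x').
\]
This is clear at an unmoved vertex, where $Z$ has no slot. At a moved vertex we
need only check the case $k>0$. There $\alpha$ has greater multiplicity in
$D(y)$ than in $Z$, so its multiplicity in $D(x')$ is at least that in $D(y)$.
Hence $x'_v\ge y_v=\max B(v)+k$, as required.

Both $R(y)$ and $Z'$ are contained in $D'(x')$, which has size $\delta'$. So the
multiset $W=R(y)\cap Z'$ satisfies
\begin{equation}
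\label{WEqn}
|W|\ge(\delta-|Z|)+|Z'|-\delta'.
\end{equation}

Take any $\beta\in W$. It belongs to $Z'$, so it is a lone exit of $Q'$. The
elements of $R(y)$ at moved vertices are not exits of $Q'$. So the vertex of
$\beta$ is unmoved, and it has the same slots in $Q$ and $Q'$. Thus $\beta$ is
an exit of $Q$, and it is live for $Q$ since it belongs to $D(y)$. Also
$Z(\beta)=0$, so \eqref{FullEqn} gives $Y(\beta)=0$. Hence $\beta$ is not lone
for $Q$. Choose another slot $\hat\beta$ at its vertex that is live for $Q$.
Since $\beta$ is lone for $Q'$, $\hat\beta$ is dead for $Q'$.

By Corollary \ref{SwapCor}(b) each $\beta\in W$ occurs once in $D(y)$. Swap each
$\beta$ for $\hat\beta$, one after another, working in the system $Q$. These
swaps do not affect $Z$, so they produce a good vector $y^*$. The multiset
$D'(y^*)$ contains the $|W|$ slots $\hat\beta$, all dead for $Q'$. By Corollary
\ref{SwapCor}(a) it also contains at least $\delta'$ elements that are live for
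$Q'$. Using \eqref{CostEqn} and \eqref{WEqn},
\[
\delta-|Z|+j\;=\;|D'(y^*)|\;\ge\;\delta'+|W|\;\ge\;\delta-|Z|+|Z'|.
\]
So $|Z'|\le j$.
\end{proof}

This establishes the bound on rounds stated in Section \ref{SlotSec}. It remains
to show that nothing has to be repeated after the last stage.

\begin{lemma}
\label{LastLemma}
The algorithm returns a $B$-optimum subgraph.
\end{lemma}

\begin{proof}
Let $Q,Y,Z$ be as in the last stage. No exit of $Q$ is lone. So by Corollary
\ref{SwapCor}(b), an exit occurs at most once in $D_Q(x)$ for any $Q$-optimum
$x$.

Take a $Q$-optimum $x$ with $Z\subseteq D_Q(x)$. It has $x_v=a$ for each
$(v,a)\in Z$, so $\df_{Q^*}(x)=\delta(Q)-|Z|$. Every $Q^*(v)$ is contained in
$B(v)$. So the returned subgraph has deficiency at most $\delta(Q)-|Z|$ with
respect to $B$.

Conversely take any $y\in J$, and let $x$ now be the vector that Lemma
\ref{ExchangeLemma} gives for $Q,Z,y$. The multiset $R=D_Q(x)-Z$ has size
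$\delta(Q)-|Z|$ and is contained in $D_Q(y)$.

Suppose $R$ contains an exit $\beta$, at vertex $v$. Since $\beta$ occurs only
once in $D_Q(x)$, (P1) shows that $Z$ has no slot at $v$. Since $\beta$ is live,
$Y$ contains a live exit $\alpha$ at $v$. Either $\alpha=\beta$ or we can swap
$\beta$ for $\alpha$ in $D_Q(x)$. In both cases $Z+\alpha$ is independent. This
is impossible because $Z$ is a basis of $Y$.

So $R$ contains no exit, and (P3) gives
$\df_B(y)\ge|R|=\delta(Q)-|Z|$.
\end{proof}

\section{The General Factor Algorithm}
\label{AlgSec}

This section implements Fig.~\ref{AlgFig}. We represent a system $Q$ by a simple
graph $H_Q$ of size $O(m)$. It is a variant of Tutte's graph \cite{Tu} with each
complete bipartite subgraph replaced by a sparse network. The same kind of
replacement is used for $f$-factors in \cite{OAI}.

\paragraph{The matching graph}
A \emph{superconcentrator} is an acyclic digraph with $N$ inputs and $N$
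outputs, in which any $k$ inputs are joined to any $k$ outputs by $k$
vertex-disjoint paths, for every $k$. We can assume that the inputs are sources
and the outputs are sinks. Gabber and Galil \cite{GG} give an explicit
construction of size $O(N)$.

For a vertex $v$ of degree $d$, take a superconcentrator with $N=2d$. Split each
internal node $p$ into two vertices $p^-,p^+$ joined by an edge. Write $p^+=p$
for an input and $p^-=p$ for an output. Replace each arc $pq$ by the edge
$p^+q^-$. The result is bipartite. Its \emph{input side} consists of the
vertices $p^+$, and its \emph{output side} consists of the vertices $p^-$.

Designate $d$ inputs as \emph{ports}, one for each edge of $G$ at $v$. The other
$d$ inputs are \emph{spare}. Delete $g$ outputs. Join $f-g$ other outputs in
pairs, by $(f-g)/2$ new edges called \emph{links}. The remaining $2d-f\ge d$
outputs are \emph{spare}. This completes the \emph{gadget} of $v$. The graph
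$H_Q$ consists of all the gadgets and the edges of $G$, each of which joins its
two ports.

\begin{lemma}
\label{GadgetLemma}
Let $F\subseteq E$ have degree vector $x$. Fix a vertex $v$ and an integer $i$
with $0\le i\le(f-g)/2$, and let $k=x_v-(g+2i)$. Consider the matchings of $H_Q$
that meet $E$ in $F$ and use exactly $i$ links of $v$.

(a) Each of them has at least $|k|$ free vertices in the gadget of $v$. If it
has exactly $|k|$, these are on the output side when $k>0$ and on the input side
when $k<0$.

(b) One of them has exactly $|k|$ free vertices in the gadget. These can be made
to include any given set of at most $|k|$ spare vertices of that side.
\end{lemma}

\begin{proof}
Remove the $x_v$ ports matched by $F$, the $2i$ outputs matched by links, and
the other links. What remains of the gadget is bipartite, with $2d-x_v$ inputs
and $2d-g-2i$ outputs. So the size of the output side minus that of the input
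side is $k$. This proves (a).

For (b) discard $k$ outputs if $k>0$ and $-k$ inputs if $k<0$, including the
given vertices. Join the remaining inputs to the remaining outputs by disjoint
paths of the superconcentrator. Match the edges that correspond to the arcs of
these paths, and match $p^-p^+$ for each internal node $p$ on no path.
\end{proof}

Once $F$ is fixed the gadgets can be matched independently. So a maximum
matching of $H_Q$ has $\delta(Q)$ free vertices, and the $Q$-optimum subgraphs
are exactly the intersections of $E$ with maximum matchings. In a maximum
matching with degree vector $x$, the gadget of $v$ has $\dist(x_v,Q(v))$ free
vertices, and $g+2i$ is an element of $Q(v)$ nearest to $x_v$.

\paragraph{Details and correctness}
One matching of $H_{Q^*}$ gives the subgraph that is returned. Three other
operations must be implemented.

\medskip

\noindent\emph{Finding the lone exits.}
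Call a vertex of $H_Q$ \emph{avoidable} if some maximum matching leaves it free.
Fix one spare input and one spare output in each gadget. By Lemma
\ref{GadgetLemma}, the spare output of $v$ is avoidable iff, for some
$Q$-optimum $x$, an element of $Q(v)$ nearest to $x_v$ is smaller than $x_v$.
Equivalently, some slot at $v$ other than the bottom slot is live. Similarly the
spare input is avoidable iff some slot other than the top slot is live.

So the top slot is lone iff the spare output is avoidable and the spare input is
not. The bottom slot is symmetric. Given a maximum matching, the avoidable
vertices are the outer vertices of an Edmonds search \cite{Ed}. They are found
in time $O(m)$ \cite{GT}.

\medskip

\noindent\emph{Finding the live exits.}
This is done only in the last stage. If $B(v)$ is a progression then $v$ has no
exit. If $B(v)$ is an interval then $Q(v)$ is a singleton. So $v$ has no inner
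slot, and the avoidable vertices tell which of its slots are live.

This leaves at most $2t$ exits $(v,a)$ at mixed vertices. To \emph{test} such an
exit, let $\widetilde Q$ be $Q$ with $Q(v)$ replaced by $\{a\}$, and compute
$\delta(\widetilde Q)$ by one matching. Every integer $b$ satisfies
$\dist(b,Q(v))\le|b-a|+1$. For a top exit equality holds iff $b\ge a$, and for a
bottom exit it holds iff $b\le a$. Thus
$\df_Q(x)\le\df_{\widetilde Q}(x)+1$, with equality iff $(v,a)\in D_Q(x)$. So
$(v,a)$ is live iff $\delta(\widetilde Q)=\delta(Q)-1$.

\medskip

\noindent\emph{Finding a basis of $Y$.}
In a round and in the last stage alike, $Y$ has at most one distinct slot
$\alpha_v$ at each vertex $v$, and $Y(\alpha_v)\le d(v)$. Mark $Y(\alpha_v)$
spare outputs of $v$ if $\alpha_v$ is a top slot, and that many spare inputs if
it is a bottom slot. Find a maximum matching $M$ of $H_Q$ that has as many
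marked free vertices as possible. Let $k_v$ of them be in the gadget of $v$.
Take $Z$ to consist of $k_v$ copies of each $\alpha_v$.

To see that $Z$ is independent, let $x$ be the degree vector of $M\cap E$. Then
$D_Q(x)$ has at least $k_v$ elements at $v$. In a round $\alpha_v$ is lone, so
these elements are copies of $\alpha_v$. In the last stage $k_v\le1$, and a slot
at $v$ other than $\alpha_v$ can be swapped for $\alpha_v$. Conversely, by Lemma
\ref{GadgetLemma}(b), any independent $\widetilde Z\subseteq Y$ gives a maximum
matching with at least $|\widetilde Z|$ marked free vertices. So $Z$ has maximum
size, and it is a basis.

To find $M$, take two copies of $H_Q$ and join the two copies of each marked
vertex by an edge. Let $h$ be the least number of unmarked vertices that a
matching of $H_Q$ can leave free. Using such a matching in both copies, along
with the new edges at its marked free vertices, leaves exactly $2h$ vertices
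free. Any matching of the doubled graph leaves at least $h$ unmarked vertices
free in each copy. So a maximum matching of the doubled graph restricts to a
matching $M_1$ of $H_Q$ with exactly $h$ unmarked free vertices.

Let $M_0$ be any maximum matching of $H_Q$. Augment $M_1$ along every component
of $M_0\oplus M_1$ that is an augmenting path for $M_1$. The result is a maximum
matching that covers every vertex covered by $M_1$. It has the fewest possible
unmarked free vertices, so it is the desired $M$.

\paragraph{Time bound}
Each round computes two maximum matchings, on $H_Q$ and on its double. The last
stage computes three, in addition to at most $2t$ tests. All these graphs have
size $O(m)$, and the other work is $O(m)$ per matching.

The algorithm of \cite{OAI} runs in time $p^{1+o(1)}$ on a simple graph of size
$p$, and returns a maximum matching with probability at least $2/3$. We check
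its output by one Edmonds search and repeat it on failure. So our algorithm is
always correct, and its expected time is $(t+1)m^{1+o(1)}$.

For a deterministic algorithm, compute each matching other than a test in time
$O(m^{3/2})$ \cite{MV}. For a test at $v$, the graph $H_{\widetilde Q}$ differs
from $H_Q$ in only $O(|Q(v)|)$ outputs and links. So the maximum matching of
$H_Q$ can be updated by $O(|Q(v)|)$ Edmonds searches, each taking time $O(m)$.
Let $\rho$ be the sum, over the mixed vertices, of the size of the longest run.
Clearly $\rho\le2m$. The tests take total time $O(\rho m)$.

For a parallel algorithm, note that a vertex is avoidable iff deleting it does
not decrease the size of a maximum matching. We check this simultaneously for
the $2n$ chosen spare vertices. The tests are also simultaneous. The components
of $M_0\oplus M_1$ are paths and cycles, and are found by pointer jumping. So a
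round, and likewise the last stage, consists of $O(1)$ batches of maximum
matchings together with $\mathrm{NC}^2$ work. A maximum matching can be
constructed in $\mathrm{RNC}^2$ \cite{MVV}, and parallel repetition makes the
total error probability small. There are $O(\log n)$ rounds. Replacing
\cite{MVV} by the deterministic quasi-NC algorithm of Svensson and Tarnawski
\cite{ST} removes the randomness, at the cost of quasi-polynomially many
processors.

\begin{theorem}
Suppose no list skips two consecutive values and $t$ vertices are mixed. A
$B$-optimum subgraph can be found using $2t+O(\log(t+2))$ maximum matchings on
graphs of size $O(m)$. It can be found

(a) in expected time $(t+1)\,m^{1+o(1)}$, which is at most $nm^{1+o(1)}$;

(b) in deterministic time $O(m^{3/2}\log(t+2)+\rho m)$, which is $O(m^2)$;

(c) in $\mathrm{RNC}^3$, and in quasi-NC.\hfill$\Box$
\end{theorem}

\appendix
\section{Detecting Triangles with General Factors}
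\label{TriSec}

This appendix encodes triangle detection in the tests of the last stage. The
construction follows the pattern of known hardness proofs for reachability and
flow problems with many queries \cite{AV,KT}. A parity constraint is used to
select one query.

Consider a tripartite graph $K$ with parts $U,W,T$, where $|U|=|W|=N$ is even
and $|T|\le N$. We can assume that every vertex of $T$ has a neighbor in $W$.

\begin{proposition}
In time $O(N^2)$ one can construct a simple bipartite graph with $O(N)$
vertices, and lists $B$, that has a $B$-factor iff $K$ has a triangle. The list
$\{0,2,\ldots,N,N+1\}$ is used at $|T|$ vertices, and every other list is a
singleton.
\end{proposition}

\begin{proof}
Form an acyclic digraph on a source $s$, the vertices of $K$, and a copy $u'$ of
each $u\in U$. For $u\in U$, $w\in W$ and $v\in T$ it has these arcs:
\[
\begin{array}{ll}
su,\ su'&\text{always}\\
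uw&\text{if }uw\in E(K)\\
wv&\text{if }wv\in E(K)\\
u'v&\text{if }uv\in E(K)\\
uv&\text{if }uv\notin E(K).
\end{array}
\]
Split each node $p\notin T\cup\{s\}$ into an edge $p^-p^+$, and turn the arcs
into edges as in Section \ref{AlgSec}. Give each $p^-$ and $p^+$ the list
$\{1\}$. Give $s$ the list $\{N+1\}$, and each $v\in T$ the list
$\{0,2,\ldots,N,N+1\}$.

A $B$-factor corresponds to $N+1$ internally disjoint paths from $s$ to $T$,
where the number of paths ending at each $v\in T$ is in $B(v)$. The total $N+1$
is odd, and it is the only odd value in $B(v)$. So all the paths end at the same
vertex $v$.

Let $v$ have $r$ neighbors in $U$, in the graph $K$. At most $r$ paths go
through copies $u'$, and at most $N-r$ go through nonneighbors of $v$ in $U$. So
some path goes through a neighbor $u$ of $v$. There is no arc $uv$, so this path
is $s,u,w,v$ for some $w\in W$. Thus $u,w,v$ is a triangle.

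Conversely a triangle $u,w,v$ gives the path $s,u,w,v$. The $N$ paths of length
2 from $s$ to $v$ are internally disjoint from it and from each other. Together
they give a $B$-factor.
\end{proof}

So deciding the existence of a general factor in time $O(n^{3-\epsilon})$
detects triangles in that time. More generally, fix $0<\gamma\le1$ and split $T$
into groups of size $t=\lceil N^\gamma\rceil$. An algorithm with time
$O(t^{1-\epsilon}m)$ on the resulting instances detects triangles in time
$O(N^{3-\gamma\epsilon})$. A combinatorial algorithm of either kind would give a
combinatorial algorithm for Boolean matrix multiplication with exponent less
than 3 \cite{VW}, contrary to a standard conjecture.

\end{document}
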